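\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Vpair}{\mathcal{V}}
\newcommand{\SPM}{\mathsf{SPM}}
\newcommand{\plf}{\mathrm{len}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\seg}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{The Geodesic Diameter of Polygonal Domains Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns farthest pairs of points in a polygonal domain with $n$ corners and $h$ holes.
Bae, Korman, and Okamoto gave tight lower bounds on the number of shortest paths between two points whose geodesic distance is locally maximal; for two interior points the bound is five.
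From these bounds they obtained algorithms that find the geodesic diameter in $O(n^{7.73})$ or $O(n^7(\log n+h))$ time.
We give a short proof of their theorem that treats all cases at once, with no general position assumption.
The same argument removes the need for their two-point query structures, and yields an algorithm that takes $O(n^7\log n)$ time for every $h$.
\end{abstract}

\section{Introduction}

Let $\Poly$ be a \emph{polygonal domain}: a compact connected region of the plane bounded by $h+1$ disjoint simple polygons with $n$ corners in all.
The \emph{geodesic distance} $\dist(s,t)$ is the least length of a path in $\Poly$ from $s$ to $t$.
Its maximum is the \emph{geodesic diameter} $\diam(\Poly)$, and a pair attaining it is \emph{diametral}.

When $h=0$, two corners attain the diameter.
Chazelle~\cite{Cha} found them in quadratic time, and Hershberger and Suri~\cite{HS97} in linear time.

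With holes, a diametral pair may avoid the boundary altogether.
Bae, Korman, and Okamoto~\cite{BKO} discovered this, and proved that such a pair is joined by at least five shortest paths, with corresponding bounds for boundary points.
They then listed $O(n^7)$ candidate pairs and tested each with the two-point query structures of Chiang and Mitchell~\cite{CM}, in $O(n^{7.73})$ or $O(n^7(\log n+h))$ total time.
De Berg, Miltzow, and Staals~\cite{BMS} reached $O(n^{7.4+\epsilon})$ with a better query structure.
Wang~\cite{Wang} recently improved the cases with a point on the boundary, and lists $O(n^{7.4+\epsilon})$ as the best general bound.
Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL} handle general polygonal surfaces, in polynomial time of much higher degree.

The proof in~\cite{BKO}, the only one we know for polygonal domains, represents $\dist$ locally as a lower envelope of convex functions.
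It needs a theorem on the local maxima of such envelopes, a construction that merges path-length functions when corners are collinear with an endpoint, and a five-part lemma in three versions.

In this paper, we replace these by three short lemmas.
We bound each path-length function from below by its linearization, which is unaffected by collinear corners, and show that
\emph{at a local maximum of $\dist$, every two-sided motion of the endpoints shortens some shortest path to first order.}
All the lower bounds of~\cite[Theorem~2]{BKO} follow by counting dimensions, and one construction shows that they are tight (Theorem~\ref{thm:main}).
The same lemmas show that $O(n^6)$ distance evaluations decide whether $\diam(\Poly)\ge D$.
A binary search then finds the diameter in $O(n^7\log n)$ time (Theorem~\ref{thm:alg}), which implies both bounds of~\cite[Theorem~3]{BKO}.

Similar theorems are known in other spaces.
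O'Rourke and Schevon~\cite{OS} proved the five-path theorem for convex $3$-polytopes, and Zalgaller~\cite{Zal} gave a second proof.
Horja~\cite{Hor} obtained $2k+1$ shortest paths on negatively curved $k$-manifolds, again through envelopes of convex functions.
The plan of our key lemma, to slide to a second local maximum and perturb there, occurs in both~\cite{Hor} and~\cite{BKO}.
The perpendicular push that we use as the perturbation appears, for a fixed source, in~\cite[Lemma~2]{BKO}.
We also take from~\cite{BKO} the use of overlaid shortest path maps, and the idea of building examples from rooms and corridors.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:local} describes $\dist$ near a given pair.
Section~\ref{sec:max} proves the lower bounds, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:end} closes with a question.
The tight examples are in Appendix~\ref{sec:ex}.

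\section{Preliminaries}\label{sec:pre}

Let $V$ be the set of corners of $\Poly$.
A point $p$ \emph{sees} $q$ if $\seg{pq}\subseteq\Poly$; this is a closed condition on $(p,q)$.
Each point sees all points of $\Poly$ close enough to it, so $\dist$ is continuous.
Shortest paths exist, are polygonal, and bend only at reflex corners; in a simple polygon they are unique.

For $p\in\Poly$, let $T_p$ be $\{0\}$ if $p$ is a corner, the line of vectors parallel to the side through $p$ if $p$ is any other boundary point, and $\Real^2$ if $p$ is interior.
Thus $p\pm x\in\Poly$ for all short $x\in T_p$.
Put $\delta(p):=\dim T_p$.
We view a pair $z=(s,t)$ as a point of $\Real^4$, and write $T_z:=T_s\times T_t$.

\paragraph{Shortest path map.}
The following standard facts~\cite{Mit,HS99} are used only in Section~\ref{sec:alg}.
For $p\in\Poly$, the map $\SPM(p)$ subdivides $\Poly$ into closed cells by $O(n)$ segments and hyperbolic arcs, and has the corners among its vertices.
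Each cell has a \emph{root} $v\in V\cup\{p\}$ such that $\dist(p,q)=\dist(p,v)+\|v-q\|$ for all $q$ in the cell.
Some vertex of the map is a farthest point from $p$.
The map and the distances from $p$ to its vertices can be computed in $O(n\log n)$ time.

\paragraph{Path-length function.}
For $u,v\in V$ and arbitrary $s,t\in\Real^2$, let
\[ \plf_{u,v}(s,t):=\|s-u\|+\dist(u,v)+\|v-t\|. \]
We call $(u,v)$ \emph{tight} at $z=(s,t)$ if $s$ sees $u$, $v$ sees $t$, and $\plf_{u,v}(z)=\dist(z)$.
If $s$ does not see $t$, then a shortest path bends, and its first and last corners form a tight pair.
With $z$ fixed, the derivative of $\plf_{u,v}$ at $z$ is the linear form
\[ g_{u,v}(x,y):=\ip{a}{x}+\ip{b}{y},\qquad a:=\frac{s-u}{\|s-u\|},\quad b:=\frac{t-v}{\|t-v\|}. \]
By convention, $a:=0$ if $s=u$, and $b:=0$ if $t=v$.

\section{Local Behavior of the Geodesic Distance}\label{sec:local}

Throughout this section, $z=(s,t)\in\Poly\times\Poly$ and $s$ does not see $t$.

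\begin{lemma}\label{lem:tight}
There is an open neighborhood $U$ of $z$ in $\Poly\times\Poly$ such that, for every $z'\in U$, the two points of $z'$ do not see each other, and every pair tight at $z'$ is tight at $z$.
\end{lemma}
\begin{proof}
The set where a given $(u,v)$ is tight is closed, and so is the set of mutually visible pairs.
Remove from $\Poly\times\Poly$ those of these finitely many closed sets that miss $z$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $w=(x,y)$ satisfy $z+w\in U$ and $g_{u,v}(w)\ge0$ for every $(u,v)$ tight at $z$.
Then $\dist(z+w)\ge\dist(z)$.
If equality holds and $x\neq0$, then every $(u,v)$ tight at $z+w$ has $u$ on the line through $s$ and $s+x$.
\end{lemma}
\begin{proof}
Let $(u,v)$ be tight at $z+w$, and hence at $z$.
By the Cauchy--Schwarz inequality,
\[ \|s+x-u\|\ \ge\ \ip{a}{s+x-u}\ =\ \|s-u\|+\ip{a}{x}, \]
with equality only if $u$, $s$, and $s+x$ are collinear.
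Adding the same inequality for $t$, we get
$\dist(z+w)=\plf_{u,v}(z+w)\ge\plf_{u,v}(z)+g_{u,v}(w)\ge\dist(z)$.
\end{proof}

\section{Properties of Maximal Pairs}\label{sec:max}

A pair is \emph{maximal} if it is a local maximum of $\dist$ on $\Poly\times\Poly$.
As in~\cite{BKO}, let $\Pi(s,t)$ be the set of shortest paths from $s$ to $t$.
Let $\Vpair(s,t)$ be the set of pairs $(u,v)$ that are the first and last corners on some path of $\Pi(s,t)$, endpoints included.
Let $V_s$ and $V_t$ be the sets of these first and last corners, respectively.

\begin{theorem}[Bae, Korman, and Okamoto]\label{thm:main}
Every maximal pair $(s,t)$ satisfies
\[ |\Vpair(s,t)|\ge\delta(s)+\delta(t)+1,\qquad |V_s|\ge\delta(s)+1,\qquad |V_t|\ge\delta(t)+1. \]
For all values of $\delta(s)$ and $\delta(t)$, some domain has a maximal pair that attains all three bounds.
\end{theorem}

With V, B, and I standing for a corner, another boundary point, and an interior point, these are the six cases of~\cite[Theorem~2]{BKO}:
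\begin{center}
\begin{tabular}{c|cccccc}
 & (V-V) & (V-B) & (V-I) & (B-B) & (B-I) & (I-I)\\ \hline
$|\Vpair(s,t)|\ge$ & 1 & 2 & 3 & 3 & 4 & 5\\
$|V_s|\ge$ & 1 & 1 & 1 & 2 & 2 & 3\\
$|V_t|\ge$ & 1 & 2 & 3 & 2 & 3 & 3
\end{tabular}
\end{center}
We have $|\Pi(s,t)|\ge|\Vpair(s,t)|$, with equality in our examples, so the following also holds.

\begin{corollary}\label{cor:paths}
A maximal pair $(s,t)$ is joined by at least $\delta(s)+\delta(t)+1$ shortest paths, and this is best possible in each case.
\end{corollary}

The idea of the proof is this.
A motion that shortens no shortest path to first order cannot decrease $\dist$.
It can fail to increase $\dist$ only if the moving endpoint travels in line with all the first corners that remain in use.
In that event, a step sideways increases $\dist$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:key}
Let $z=(s,t)$ be maximal, with $s$ not seeing $t$.
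For every nonzero $w\in T_z$, some pair $(u,v)$ tight at $z$ has $g_{u,v}(w)<0$.
\end{lemma}
\begin{proof}
Shrink the neighborhood $U$ of Lemma~\ref{lem:tight} so that $\dist\le\dist(z)$ on $U$.
Suppose that the claim fails for $w=(x,y)$.
By symmetry we may assume $x\ne0$, so $s$ is not a corner.
Scale $w$ down so that $z'=(s',t'):=z+w$ lies in $U$, and $s'$ is interior or lies in the same open side as $s$.
By Lemma~\ref{lem:move}, $\dist(z')=\dist(z)$, and every $(u,v)$ tight at $z'$ has $u$ on the line $\ell$ through $s$ and $s'$.

Push $s'$ perpendicularly off $\ell$ to a point $s''\in\Poly$.
This is possible because either $s'$ is interior or $\ell$ supports its side.
If the push is short, then $z'':=(s'',t')$ lies in $U$, and by Lemma~\ref{lem:tight} applied to $z'$, some $(u,v)$ is tight at both $z''$ and $z'$.
Since $u\in\ell$, we have $\|s''-u\|>\|s'-u\|$.
Hence $\dist(z'')>\dist(z')=\dist(z)$, a contradiction.
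\end{proof}

Now let $z=(s,t)$ be maximal, and suppose first that $s$ sees $t$.
If $T_s$ contained a short $x\ne0$, one of $s\pm x$ would be farther from $t$ than $s$ is, even in Euclidean distance.
So $s$ is a corner, and likewise $t$, and the bounds are trivial.

Suppose next that $s$ does not see $t$.
A tight pair $(u,v)$ gives a shortest path that begins with $\seg{su}$ and ends with $\seg{vt}$.
Let $(u',v')\in\Vpair(s,t)$ be its first and last corners.
Either $T_s=\{0\}$, or $u'$ and $u$ lie in the same direction from $s$; the same is true at $t$.
Thus $g_{u,v}=g_{u',v'}$ on $T_z$, and Lemma~\ref{lem:key} holds with $(u,v)\in\Vpair(s,t)$.

It remains to use a familiar fact on positive spanning sets~\cite{Dav}.
Given at most $k$ linear forms on a space of dimension $k\ge1$, some nonzero vector makes none of them negative: take one at which all but one of them vanish, and choose its sign.
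Hence the forms $g_{u,v}$ with $(u,v)\in\Vpair(s,t)$ have at least $k+1$ distinct restrictions to each $k$-dimensional subspace of $T_z$.
(For $k=0$ this says only that $\Vpair(s,t)\neq\emptyset$.)
The subspace $T_z$ gives the bound on $|\Vpair(s,t)|$.
On $T_s\times\{0\}$ the form $g_{u,v}$ depends only on $u$, which gives the bound on $|V_s|$.
The bound on $|V_t|$ is symmetric.
Tightness is proved in Appendix~\ref{sec:ex}. \qed

\section{Computing a Diametral Pair}\label{sec:alg}

We use the model of~\cite{BKO}: a real RAM that performs algebraic operations on a constant number of polynomials, of constant degree and in a constant number of variables, in constant time.

\paragraph{Preprocessing.}
Compute $\SPM(u)$ for all $u\in V$, and let $W\supseteq V$ be the set of all their $O(n^2)$ vertices.
From the maps $\SPM(p)$ for $p\in W$, find the largest distance $D_0$ from a point of $W$ to a point of $\Poly$, and a pair attaining it.
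This takes $O(n^3\log n)$ time.
Since $V\subseteq W$, the value $D_0$ is at least the Euclidean diameter of $\Poly$.
So if $\dist(s,t)>D_0$, then $s,t\notin W$ and $s$ does not see $t$.

Next, overlay the $n$ maps $\SPM(u)$.
With each of the $O(n^4)$ faces (of any dimension), store the root of a cell containing it in each map, and prepare the overlay for point location~\cite{ST}.
This takes $O(n^5\log n)$ time.
Now two point locations tell whether $s,t\in\Poly$, and give $\dist(u,s)$ and $\dist(u,t)$ for all $u\in V$.
A scan of the boundary tells whether $s$ sees $t$; if not, $\dist(s,t)=\min_{u\in V}(\dist(u,s)+\dist(u,t))$.
Thus we can evaluate $\dist$ in $O(n)$ time.

\paragraph{Systems of constraints.}
A \emph{constraint} on the unknowns $(s,t,D)\in\Real^5$ is either an equation $\plf_{u,v}(s,t)=D$, or a \emph{side constraint}, which puts $s$ or $t$ on the line supporting a given side.
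At a pair $z$ with $\dist(z)>D_0$, the \emph{active} constraints are those of the tight pairs and of the sides containing $s$ or $t$.
The motions that preserve the active side constraints form exactly $T_z$.

A solution of $j$ constraints in $j$ unknowns is \emph{regular} if the Jacobian there exists and is nonsingular.
Regular solutions are isolated, and form a semialgebraic set of constant description complexity.
So a system has $O(1)$ of them, and we can find them in $O(1)$ time.

\begin{lemma}\label{lem:list}
For $j=4,5$, we can build in $O(n^{j+2}\log n)$ time a list $\mathcal{L}_j$ of $O(n^{j+2})$ systems of $j$ constraints with the following property.
If $\dist(z)>D_0$, then for any $j$ constraints active at $z$, some system of $\mathcal{L}_j$ is satisfied by $(z,\dist(z))$ and has the same $j$ gradients there.
\end{lemma}
\begin{proof}
Choose $j$ items, each a corner $u$ or a side constraint, with repetition allowed.
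There are $O(n^j)$ choices.
Overlay the maps $\SPM(u)$ of the chosen corners, obtaining $O(n^2)$ faces in $O(n^2\log n)$ time.
A face that is not a point of $W$ lies in at most two cells of each map.
For each such face, and each way of selecting one of these cells for every chosen $u$, list one system.
It consists of the chosen side constraints and the equations $\plf_{u,v'}=D$, where $v'$ is the root of the cell selected for $u$.

Let $(u,v)$ be tight at $z=(s,t)$, and recall that $t\notin W$.
Some cell of $\SPM(u)$ contains both $t$ and another point $t'\in\seg{vt}$.
Its root $v'$ satisfies
\[ \|v'-t\|-\|v'-t'\|=\dist(u,t)-\dist(u,t')=\|t-t'\|, \]
so $v'$ and $v$ lie in the same direction from $t$.
Thus $\plf_{u,v'}$ and $\plf_{u,v}$ have the same gradient at $z$, and both equal $\|s-u\|+\dist(u,t)$ there.
The required system therefore arises from the face containing $t$.
\end{proof}

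The next lemma is the step that avoids two-point query structures.
Its proof is the usual argument that an extreme point of a polyhedron is determined by its active constraints.

\begin{lemma}\label{lem:decide}
Given $\mathcal{L}_4$ and a value $D>D_0$, we can find in $O(n^7)$ time a pair at distance at least $D$, or report that there is none.
\end{lemma}
\begin{proof}
With $D$ fixed, find the $O(n^6)$ regular solutions of the systems in $\mathcal{L}_4$, and evaluate $\dist$ at those in $\Poly\times\Poly$.
We claim that if the compact set $S:=\{z\mid\dist(z)\ge D\}$ is nonempty, then its lexicographically smallest point $z$ is among them.

No $w\neq0$ has both $z+w$ and $z-w$ in $S$.
Since $T_z\ne\{0\}$ and $\dist$ is continuous, it follows that $\dist(z)=D$.
By Lemma~\ref{lem:move}, it also follows that no nonzero $w\in T_z$ has $g_{u,v}(w)=0$ for all tight pairs.
Hence the gradients of the active constraints with respect to $(s,t)$ span $\Real^4$.
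Apply Lemma~\ref{lem:list} to four independent ones.
\end{proof}

\begin{lemma}\label{lem:values}
If $\diam(\Poly)>D_0$, then $\diam(\Poly)$ is the $D$-coordinate of a regular solution of a system in $\mathcal{L}_5$.
\end{lemma}
\begin{proof}
Let $z$ be diametral.
If the gradients of the active constraints do not span $\Real^5$, then some nonzero $(w,\tau)\in T_z\times\Real$ has $g_{u,v}(w)=\tau$ for all tight pairs.
Here $w\ne0$, and after a change of sign $\tau\ge0$, contrary to Lemma~\ref{lem:key}.
So five of the gradients are independent, and Lemma~\ref{lem:list} applies.
\end{proof}

The algorithm sorts the $O(n^7)$ values given by Lemma~\ref{lem:values} that exceed $D_0$.
By binary search, with $O(\log n)$ calls to Lemma~\ref{lem:decide}, it finds the largest one for which a pair is returned.
That pair is diametral.
If there is no such value, then $\diam(\Poly)=D_0$, and a diametral pair was found in preprocessing.
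We have proved the following.

\begin{theorem}\label{thm:alg}
In a polygonal domain with $n$ corners and any number of holes, the geodesic diameter and a pair attaining it can be found deterministically in $O(n^7\log n)$ time.
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

The structure theorem and the algorithm both come from the linear lower bound of Lemma~\ref{lem:move}.
Our decision procedure inspects only $O(n^6)$ pairs, whereas the search runs over an explicit list of $O(n^7)$ values.
Can this list be searched implicitly, so that a faster way of evaluating $\dist$ gives an exponent below $7$?

\appendix
\section{Examples Attaining the Bounds}\label{sec:ex}

Fix $k,l\in\{0,1,2\}$ and put $m:=k+l+1$.
We construct a domain with a maximal pair $(s,t)$ such that $\delta(s)=k$, $\delta(t)=l$, $|\Pi(s,t)|=|\Vpair(s,t)|=m$, $|V_s|=k+1$, and $|V_t|=l+1$.
We join two rooms by $m$ wires and then thicken the wires into corridors.
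No equations have to be solved, because the lower bounds already proved force the $m$ routes to tie.
We claim only that these pairs are maximal, as Theorem~\ref{thm:main} requires.
The examples in~\cite{BKO} are diametral, but the one with five paths is verified numerically.

\paragraph{Rooms.}
The \emph{room} of type $k$ is a convex set containing the origin, its \emph{center}.
It has \emph{doors} $u_0,\dots,u_k$ at unit distance from the center, with weights $p_0,\dots,p_k$:
\begin{center}
\begin{tabular}{c|l|l|l}
$k$ & doors & weights & room\\ \hline
0 & $(1,0)$ & $1$ & segment from the origin to $u_0$\\[2pt]
1 & $(1,0),\ (-\frac12,\frac{\sqrt3}{2})$ & $\frac13,\frac23$ & triangle on $u_0$, $u_1$, $(-1,0)$\\[2pt]
2 & $(1,0),\ (-\frac14,\pm\frac{\sqrt{15}}{4})$ & $\frac15,\frac25,\frac25$ & triangle on $u_0$, $u_1$, $u_2$
\end{tabular}
\end{center}
The sum $\sum_i p_iu_i$ is $(1,0)$, $(0,1/\sqrt3)$, and $(0,0)$, respectively.
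So each $x$ in the cone spanned by the room satisfies
\begin{equation}\label{eq:room}
\textstyle\sum_i p_i\ip{u_i}{x}\ge0,\qquad\text{and $x=0$ if $\ip{u_i}{x}=0$ for all $i$.}
\end{equation}
Let $A$ be a room of type $k$.
Let $B$ be a room of type $l$ whose doors $v_j$ and weights $q_j$ are numbered in reverse order.
We describe each room in its own coordinates.

\paragraph{Wires.}
We match the weights by the north-west corner rule for transportation problems.
Cut $[0,1]$ into consecutive intervals $I_i$ of lengths $p_i$, and also into consecutive intervals $J_j$ of lengths $q_j$.
The first cut points lie in $\{\frac13,\frac15,\frac35\}$ and the second in $\{\frac23,\frac25,\frac45\}$, so none coincide.
Hence exactly $m$ pairs $(i,j)$, the \emph{links}, have $\lambda_{ij}:=|I_i\cap J_j|>0$.
We have $\sum_j\lambda_{ij}=p_i$ and $\sum_i\lambda_{ij}=q_j$.
Each link is obtained from the previous one by increasing one index, so the links form a connected graph.

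Place $A$ to the left and $B$ to the right of a vertical strip.
From the doors, draw disjoint polygonal \emph{stems} outside the rooms to the nearer side of the strip, arriving in order of index; reflect a room if necessary.
Give every stem a right-angle turn between a horizontal and a vertical segment.
For each link $(i,j)$, join the ends of the stems of $u_i$ and $v_j$ by a straight \emph{wire}.
The wires do not cross.
By inserting zigzags, give all stems one length $\sigma$, and all wires one length $L>2\sigma+4$.

Let $X$ be the union of the rooms, stems, and wires, and let $\dist_X$ be its path metric.
A shortest path between the rooms uses only one wire, so
\[ \dist_X(x,y)=L+2\sigma+\min_{\text{links }(i,j)}\bigl(\|x-u_i\|+\|y-v_j\|\bigr)\qquad(x\in A,\ y\in B). \]

We claim that the pair $z^*$ of centers is a strict local maximum of $\dist_X$.
Suppose that $x$ and $y$ lie in the cones of the rooms, and $\ip{u_i}{x}+\ip{v_j}{y}\le0$ for all links.
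The sum of these inequalities with weights $\lambda_{ij}$ is $\sum_i p_i\ip{u_i}{x}+\sum_j q_j\ip{v_j}{y}\le0$.
By~\eqref{eq:room}, both sums vanish and every inequality is an equality.
By connectivity, the $\ip{u_i}{x}$ are all equal, and hence zero.
So $x=0$, and likewise $y=0$.
By compactness, there is thus an $\eta>0$ such that for each $(x,y)\in A\times B$ some link has $\ip{u_i}{x}+\ip{v_j}{y}\ge\eta\|(x,y)\|$.
The claim follows, since $\|x-u\|=1-\ip{u}{x}+O(\|x\|^2)$ for a unit vector $u$.

\paragraph{Thickening.}
For small $\epsilon>0$, the set $\Poly_\epsilon:=X+[-\epsilon,\epsilon]^2$ is a polygonal domain that deformation retracts onto $X$.
Its geodesic distance differs by $O(\epsilon)$ from the $\dist_X$-distance between nearest points of $X$.
Indeed, $X\subset\Poly_\epsilon$, and $X$ is a union of finitely many convex pieces.
A shortest path in $\Poly_\epsilon$ meets each thickened piece in at most one segment, and two thickened pieces meet only within $O(\epsilon)$ of a common point of the original pieces.
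So the path becomes a path in $X$ when a bounded number of breakpoints are moved by $O(\epsilon)$.

Let $(s,t)$ maximize the geodesic distance of $\Poly_\epsilon$ over a small fixed closed neighborhood of $z^*$.
By the claim, $(s,t)\to z^*$ as $\epsilon\to0$, so $(s,t)$ is a maximal pair for small $\epsilon$.
The center of a room of type $2$ is interior, and no corner of $\Poly_\epsilon$ is near the center of a room of type $1$.
Hence $\delta(s)\ge k$ and $\delta(t)\ge l$.

A path from $s$ to $t$ that passes the middles of two wires has length at least $2L-O(\epsilon)$, while $\dist(s,t)=L+2\sigma+2+o(1)$.
So a shortest path passes the middle of exactly one wire.
Removing a short piece from the middle of every other corridor leaves a simple polygon, in which the shortest path is unique.
Thus there is at most one shortest path for each wire, and Section~\ref{sec:max} gives
\[ m\ \ge\ |\Pi(s,t)|\ \ge\ |\Vpair(s,t)|\ \ge\ \delta(s)+\delta(t)+1\ \ge\ m. \]
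Equality holds throughout; in particular, $\delta(s)=k$ and $\delta(t)=l$.

Finally, a shortest path that leaves $A$ by the stem of $u_i$ must bend in the L-shaped corridor at its right-angle turn.
It therefore visits the only reflex corner $c_i$ there.
Its part from $s$ to $c_i$ is too short to reach the middle of a wire, so this part lies in a simple polygon as above and is determined by $i$.
Hence $|V_s|\le k+1$, and similarly $|V_t|\le l+1$.
These match the lower bounds, which completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:paths}. \qed

\end{document}
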